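\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dig}{dig}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\title{Short proofs for noncanonical number systems\\ in the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A positional notation for the integers does not need the digit $0$. Van de
  Woestijne proved a digit replacement theorem that gives infinitely many valid
  digit sets without $0$ for each base $b$ with $|b|\ge 4$, and he determined
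  all valid digit sets for the base $-2$. We give short, self-contained proofs
  of both theorems in their full generality. The first is derived from one
  carry identity, for positive and negative bases at once, and the second from
  one congruence and a count. The latter argument also gives infinitely many
  valid digit sets without $0$ for the base $-3$.
\end{abstract}

\section{Introduction and results}

To write an integer $a$ in positional notation is to find a representation
\begin{equation} \label{EqExpansion}
  a=\sum_{i=0}^{\ell-1} d_ib^i
\end{equation}
with a prescribed \emph{base} $b$ and with \emph{digits} $d_i$ from a
prescribed finite set. Decimal notation needs a sign to reach the negative
integers, but other choices do not; an early example, due to Gr\"unwald
\cite{Grunwald}, is a negative base with the digits $0,1,\ldots,|b|-1$. We
study such choices in the setting of van de Woestijne \cite{Woe2008}, in which
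$0$ need not be a digit.

\begin{defn}
  Let $b$ be an integer with $|b|\ge 2$. A \emph{digit set} for $b$ is a set
  $\cD\subset\Z$ with exactly one element in each residue class modulo $b$. An
  \emph{expansion} of $a$ is a sequence $(d_0,\ldots,d_{\ell-1})$ in $\cD$, of
  length $\ell\ge 1$, that satisfies \eqref{EqExpansion}. If every integer has
  an expansion, then $\cD$ is \emph{valid} for $b$, and $(\Z,b,\cD)$ is a
  \emph{number system}.
\end{defn}

The empty sequence is not an expansion, so the requirement has content even for
$a=0$.

Infinite families of valid digit sets that contain $0$ were found by Matula
\cite{Matula} for $|b|\ge 3$, and by Kov\'acs and Peth\H o \cite{KoPe} for
$b\le -3$. They start from small digits and shift one of them by a multiple of
a power of $b$. Van de Woestijne \cite{Woe2008} extended this construction to
digit sets without $0$, and he also characterised the valid digit sets for
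$b=-2$. These are the two main results of his paper, and our purpose is to
prove both of them more simply.

Among later work, \cite[Section 3]{Woe2011} relates digit sets that lie in one
residue class to linear congruential sequences of full period, for which see
\cite{HullDobell}. Neidmann \cite{Neidmann2022} studies validity by means of
directed graphs, and in \cite{Neidmann2026} she determines the cyclic vertices
of these graphs, and the valid digit sets, in the case of two digits. We have
seen only the abstract of the latter paper, so our Section~4 may overlap with
its arguments. We know of no second proof of the replacement theorem. The
comparisons that follow are therefore made with \cite{Woe2008}.

Section 2 recalls, with proofs, two standard lemmas on the map that removes the
least significant digit of an integer. No other result is assumed.

In Section 3, we prove the replacement theorem (Theorem \ref{ThmReplace}),
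which allows a digit $d$ to be exchanged for $d-ub^k$. The proof in
\cite[Section 3]{Woe2008} treats the two signs of $b$ separately, with four
lemmas for each; these bound the lengths of expansions and set up a rewriting
map on padded digit strings. We keep the idea behind that map, which goes back
to \cite{KoPe,Matula}: each use of the new digit is paid for by adding $u$ at a
position $k$ places higher. Our contribution is to do this accounting along a
periodic orbit. There the carries satisfy a first-order recurrence, and the
triangle inequality bounds them independently of $k$. Length estimates, padding
and the distinction between the signs of $b$ all become unnecessary.

In Section 4, we prove the characterisation for $b=-2$ (Theorem
\ref{ThmMinus2}). As in \cite[Section 4]{Woe2008}, the periodic points form an
interval, and the order of $-2$ modulo powers of $3$ controls the cycle length.
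Here the interval is found by a surjectivity argument, and one count replaces
the case distinctions modulo $3$ and the general criterion for cycle lengths.
The existence of infinitely many valid digit sets without $0$ for $|b|=3$ was
left open in \cite{Woe2008}. Our argument settles it for $b=-3$ (Proposition
\ref{PropMinus3}); we make no claim for $b=3$.

\section{Digit sets and cycles}

Let $\cD$ be a digit set for $b$. We write $\dig(a)$ for the digit congruent to
$a$ modulo $b$, and define the \emph{dynamic mapping} $T:\Z\to\Z$ by
\[
  a=\dig(a)+b\,T(a).
\]
Reducing \eqref{EqExpansion} modulo $b$ and repeating, we see that the digits
of an expansion are forced: $d_i=\dig(T^i(a))$. Hence $a$ has an expansion of
length $\ell$ exactly when $T^\ell(a)=0$. In particular, if $\cD$ is valid,
then the sequence $\dig(T^i(a))$, $i\ge 0$, consists of the shortest expansion
of $a$, followed by repetitions of the shortest expansion of $0$.

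We regard a \emph{cycle} of $T$ as a periodic sequence $(a_n)_{n\in\Z}$ with
$T(a_n)=a_{n+1}$.

\begin{lem} \label{LemCycles}
  Let $\cD$ be a digit set for $b$.
  \begin{enumerate}
    \item $\cD$ is valid if and only if every cycle of $T$ contains $0$.
    \item $T$ has a nonzero fixed point if and only if some nonzero digit is a
      multiple of $1-b$. In that case $\cD$ is not valid.
  \end{enumerate}
\end{lem}

\begin{proof}
  With $K=\max_{e\in\cD}|e|$ we have $|T(a)|\le(|a|+K)/2\le\max(|a|,K)$. So
  every orbit is bounded and ends in a cycle, which gives (i). For (ii), note
  that $T(a)=a$ holds exactly when $(1-b)a$ is a digit.
\end{proof}

\begin{lem} \label{LemBound}
  If a periodic real sequence $(x_n)$ satisfies $|x_n-bx_{n+1}|\le R$ for all
  $n$, then $|x_n|\le R/(|b|-1)$ for all $n$.
\end{lem}

\begin{proof}
  The maximum $M$ of the $|x_n|$ satisfies $|b|M\le M+R$.
\end{proof}

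\section{Infinitely many digit sets}

Fix a digit set $\cD$ for $b$, a digit $d\in\cD$, and integers $u$ and
$k\ge 1$. Let $\tilde\cD$ be the digit set obtained by putting $d-ub^k$ in the
place of $d$, and let $\tilde T$ be its dynamic mapping. The symbols $\dig$ and
$T$ continue to refer to $\cD$. To a cycle $(a_n)$ of $\tilde T$ we attach the
periodic sequences
\[
  d_n=\dig(a_n), \qquad
  u_n=\begin{cases} u & \text{if } d_n=d,\\ 0 & \text{otherwise.}\end{cases}
\]

\begin{lem} \label{LemCarry}
  For every cycle of $\tilde T$ there is a periodic sequence of integers
  $(c_n)$, the \emph{carries}, such that
  \begin{equation} \label{EqCarry}
    c_n+u_{n-k}=d_n+bc_{n+1} \qquad\text{for all } n\in\Z.
  \end{equation}
\end{lem}

\begin{proof}
  Put $s_n=u_{n-k}+u_{n-k+1}b+\cdots+u_{n-1}b^{k-1}$. The definitions of
  $\tilde T$ and $s_n$ give
  \[
    a_n+u_nb^k=d_n+ba_{n+1}, \qquad s_n+u_nb^k=u_{n-k}+bs_{n+1}.
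  \]
  Subtract, and take $c_n=a_n-s_n$.
\end{proof}

The next statement combines the two main theorems of \cite[Section
3]{Woe2008}.

\begin{thm} \label{ThmReplace}
  Let $|b|\ge 3$, and let $\cD$ be a valid digit set for $b$ with $|e|\le|b|$
  for all $e\in\cD$. Let $u$ be an integer, with $|u|\le|b|-1$ if $0\in\cD$
  and $|u|\le|b|-2$ if $0\notin\cD$. Write $\cB$ for the set of digits used in
  the expansions of $0$, $u-1$, $u$ and $u+1$. Then for every
  $d\in\cD\setminus\cB$ and every $k\ge 1$, the digit set
  \[
    \tilde\cD=(\cD\setminus\{d\})\cup\{d-ub^k\}
  \]
  is valid for $b$.
\end{thm}

\begin{proof}
  Take a cycle of $\tilde T$, with carries $(c_n)$. It suffices to show that
  $d_n\ne d$ for all $n$, for then the cycle is also a cycle of $T$ and so
  contains $0$.

  \smallskip
  \emph{The carries lie in $\{-1,0,1\}$.} If $0$ is a digit, then $\pm b$ are
  not. So in either case of the hypothesis we have
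  $|u_{n-k}-d_n|\le 2(|b|-1)$, and Lemma \ref{LemBound} gives $|c_n|\le 2$.
  Suppose that $|c_{n+1}|=2$ for some $n$. Then equality holds in
  \[
    2|b|=|c_n+(u_{n-k}-d_n)|\le 2+2(|b|-1),
  \]
  which means that
  \begin{equation} \label{EqTight}
    |c_n|=2 \qquad\text{and}\qquad u_{n-k}-d_n=(|b|-1)c_n.
  \end{equation}
  By descending induction and periodicity, \eqref{EqTight} holds for all $n$.
  As $|d_n|\le|b|<2(|b|-1)$, no $u_n$ vanishes. Thus $d_n=d$ and $u_n=u$ for
  all $n$, and by \eqref{EqTight} the carries have a constant value $c=\pm2$.
  Now \eqref{EqCarry} reads $u-d=(b-1)c$. But $|u|$ and $|d|$ are both at most
  $|b|-1\le|b-1|$, the latter because $d\ne\dig(0)$. This forces $|d|=|b-1|$,
  contrary to Lemma \ref{LemCycles}(ii).

  \smallskip
  \emph{The digit $d$ does not occur.} Put $y_n=c_n+u_{n-k}$, so that
  \eqref{EqCarry} says
  \[
    \dig(y_n)=d_n, \qquad y_{n+1}=T(y_n)+u_{n+1-k}.
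  \]
  Suppose that $d_n=d$ for some $n$. By periodicity, there is a largest
  $m\le n$ with $d_{m-k}=d$. Then $y_m=c_m+u\in\{u-1,u,u+1\}$, and
  $y_n=T^{n-m}(y_m)$ by the maximality of $m$. Hence $d=\dig(T^{n-m}(y_m))$
  occurs in the shortest expansion of $y_m$ or in that of $0$. This
  contradicts $d\notin\cB$.
\end{proof}

\paragraph*{Remark.}
The bounds on $u$ and on the digits served only to bound the carries. For an
arbitrary valid $\cD$ and an arbitrary $u$, Lemma \ref{LemBound} gives
$|c_n|\le M$, where $M=(|u|+\max_{e\in\cD}|e|)/(|b|-1)$. The last paragraph of
the proof then shows that $\tilde\cD$ is valid for all $k\ge 1$, provided that
$d$ is absent from the expansions of $0$ and of the integers $u+c$ with
$|c|\le M$.

\medskip
Simple choices of $\cD$, $u$ and $d$, taken from the examples in
\cite{Woe2008}, now give the infinite families.

\begin{cor} \label{CorInfinite}
  Every base $b$ with $|b|\ge 4$ has infinitely many valid digit sets that
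  contain $0$, and infinitely many that do not.
\end{cor}

\begin{proof}
  Let $z$ be $0$ or $|b|$, and put
  \[
    \cD=\begin{cases}
      \{z,-1,1,2,\ldots,b-2\} & \text{if } b>0,\\
      \{z,1,2,\ldots,|b|-1\} & \text{if } b<0.
    \end{cases}
  \]
  By Lemma \ref{LemBound}, the cycles of $T$ lie in $\{-1,0,1\}$. Since
  $T(1)=0$ and $T(-1)\in\{0,1\}$, they all contain $0$, so $\cD$ is valid.

  If $b>0$, take $u=-1$. Then $0$ has the expansion $(0)$ or $(b,-1)$, and $-2$
  has the expansion $(b-2,-1)$. So $\cB=\{z,-1,b-2\}$, and we may exchange $1$
  for $1+b^k$. If $b<0$, take $u=1$. Then $0$ has the expansion $(0)$ or
  $(|b|,1)$. So $\cB=\{z,1,2\}$, and we may exchange $3$ for $3-b^k$. In both
  cases $k\ge1$ is arbitrary, and the new digit set contains $0$ exactly when
  $z=0$.
\end{proof}

\section{Bases $-2$ and $-3$}

For the base $-2$, the valid digit sets can be listed completely. The following
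is \cite[Theorem 4.1]{Woe2008}.

\begin{thm} \label{ThmMinus2}
  Two integers $d<D$ form a valid digit set for the base $-2$ if and only if
  \begin{enumerate}
    \item they have opposite parity;
    \item neither is a nonzero multiple of $3$;
    \item $2d\le D$ and $d\le 2D$;
    \item $D-d=3^i$ for an integer $i\ge 0$.
  \end{enumerate}
\end{thm}

Condition (i) says that $\{d,D\}$ is a digit set, and we assume it from now on.
Put
\[
  \delta=D-d, \qquad \mu=(d+D)/6, \qquad
  I=\{a\in\Z : |a-\mu|\le\delta/2\}.
\]
Then $I$ has at most $\delta+1$ elements, and (iii) says precisely that
$0\in I$. Moreover, $a+2T(a)$ is a digit, hence congruent to $d$ modulo
$\delta$, and therefore
\begin{equation} \label{EqCongruence}
  3a-d\equiv -2\,\bigl(3T(a)-d\bigr) \pmod{3\delta}
  \qquad\text{for all } a\in\Z.
\end{equation}

\begin{lem} \label{LemInterval}
  The union of the cycles of $T$ is $I$.
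\end{lem}

\begin{proof}
  The preimages under $T$ of an integer $a=\mu+t$ are $d-2a$ and $D-2a$, that
  is, $\mu-2t\pm\delta/2$. So for any cycle $(a_n)$, Lemma \ref{LemBound}
  applies to $x_n=a_n-\mu$ with $R=\delta/2$, and the cycle lies in $I$.
  Conversely, if $|t|\le\delta/2$, then one of the numbers $-2t\pm\delta/2$ has
  absolute value at most $\delta/2$. Thus $I\subseteq T(I)$, and since $I$ is
  finite, $T$ permutes $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMinus2}]
  Suppose that $\{d,D\}$ is valid. Lemma \ref{LemCycles} gives (ii), and (iii)
  holds because $0$ lies on a cycle. Let $p$ be a prime factor of the odd
  number $\delta$. By \eqref{EqCongruence}, $p$ divides $3a-d$ if and only if
  it divides $3T(a)-d$. As every orbit reaches $0$, it follows that $p$ divides
  $3a-d$ either for all $a\in\Z$ or for none. This is possible only for $p=3$,
  which proves (iv).

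  Conversely, assume (ii)--(iv). Since $0\in I$, there is a cycle through $0$;
  let $\ell$ be its length. We claim that $\ell\ge\delta$. This is trivial for
  $i=0$. For $i\ge 1$ we have $d\equiv D\pmod 3$, so $3\nmid d$ by (ii).
  Applying \eqref{EqCongruence} around the cycle and cancelling $-d$, we get
  \[
    (-2)^\ell\equiv 1\pmod{3^{i+1}}.
  \]
  Repeated cubing of $-2=1-3$ shows that $(-2)^{3^j}-1$ has exactly $j+1$
  factors $3$. Hence $-2$ has order $3^i=\delta$ modulo $3^{i+1}$, and the
  claim follows.

  The cycle through $0$ therefore misses at most one element of $I$. Any other
  cycle would have to be a nonzero fixed point, and by (ii) and Lemma
  \ref{LemCycles}(ii) there is none. So $\{d,D\}$ is valid.
\end{proof}

\paragraph*{Example.}
The sets $\{1,1+3^i\}$ with $i\ge 0$ satisfy all four conditions. Thus, as
observed in \cite{Woe2008}, the base $-2$ has infinitely many valid digit sets
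without $0$.

\medskip
Theorem \ref{ThmReplace} yields nothing for $|b|=3$, because the expansions of
$u-1$, $u$ and $u+1$ already use all three digits. For $b=-3$ we can instead
repeat the count just made, with powers of $2$ in the role of powers of $3$.

\begin{prop} \label{PropMinus3}
  For every $i\ge 1$, the set $\{1-2^i,\,1,\,1+2^i\}$ is a valid digit set for
  the base $-3$. In particular, this base has infinitely many valid digit sets
  without $0$.
\end{prop}

\begin{proof}
  Put $\delta=2^i$. The three numbers are odd and pairwise incongruent modulo
  $3$. Since $a+3T(a)$ is a digit, we have
  \[
    (4a-1)+3\bigl(4T(a)-1\bigr)\in\{0,\pm4\delta\}
    \qquad\text{for all } a\in\Z.
  \]
  By Lemma \ref{LemBound}, every cycle lies in
  $J=\{a\in\Z: |4a-1|\le 2\delta\}$, a set of exactly $\delta$ integers that
  contains $0$. As $4a-1$ is odd, the same relation shows that the length
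  $\ell$ of a cycle satisfies $(-3)^\ell\equiv 1\pmod{4\delta}$. Repeated
  squaring of $-3=1-4$ shows that $(-3)^{2^j}-1$ has exactly $j+2$ factors $2$,
  so $-3$ has order $\delta$ modulo $4\delta$. Hence every cycle fills $J$, and
  therefore contains $0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Grunwald}
V.~Gr\"unwald, Intorno all'aritmetica dei sistemi numerici a base negativa,
\emph{Giornale di Matematiche di Battaglini} 23 (1885), 203--221.

\bibitem{HullDobell}
T.~E.~Hull and A.~R.~Dobell, Random number generators,
\emph{SIAM Rev.} 4 (1962), 230--254.

\bibitem{KoPe}
B.~Kov\'acs and A.~Peth\H o, Canonical systems in the ring of integers,
\emph{Publ. Math. Debrecen} 30 (1983), 39--45.

\bibitem{Matula}
D.~W.~Matula, Basic digit sets for radix representation,
\emph{J. ACM} 29 (1982), 1131--1143.

\bibitem{Neidmann2022}
D.~Neidmann, Directed graphs from exact covering systems,
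\emph{J. Integer Seq.} 25 (2022), Article 22.2.4.

\bibitem{Neidmann2026}
D.~Neidmann, Exact covering system digraphs of degree 2 and non-standard binary
representations of integers, \emph{Integers} 26 (2026), \#A107.

\bibitem{Woe2008}
C.~van de Woestijne, Noncanonical number systems in the integers,
\emph{J. Number Theory} 128 (2008), 2914--2938; arXiv:0804.2190.

\bibitem{Woe2011}
C.~van de Woestijne, Number systems and the Chinese Remainder Theorem,
arXiv:1106.4219 (2011).

\end{thebibliography}

\end{document}
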